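\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\newcommand{\on}{\operatorname}
\newcommand{\Sign}{\on{Sign}}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{Signature and isotropy of transitive Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oriented transitive Lie algebroid over a closed manifold has a signature,
defined on its cohomology twisted by half of the modular class. We show that
it is zero unless the isotropy Lie algebra is abelian of even dimension $n$.
In that case it is $2^n$ times the signature of the zero set of a generic
section of the isotropy bundle. This determines, for arbitrary monodromy, the
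signature studied by J.~Kubarski and A.~S.~Mishchenko.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a transitive Lie algebroid $A$ over a closed manifold $M$ is
finite dimensional. If $A$ is unimodular and suitably oriented, it satisfies
Poincar\'e duality \cite{Ku}, so there is a signature $\Sign(A)$. Kubarski and
Mishchenko \cite{KM1} proved that this number is zero when the cohomology of
the isotropy Lie algebra $\g\ne0$ has trivial monodromy. In \cite{KM2} they
constructed a signature operator for $A$ and identified $\Sign(A)$ with the
signature of $M$ with coefficients in the flat bundle formed by the middle
cohomology of $\g$. Such twisted signatures need not vanish (see \cite{At},
\cite{Me}, \cite{Lu}). The problem left by these papers is to compute
$\Sign(A)$ when the monodromy is infinite, and to decide for which $\g$ it can
be different from zero. As far as we know, this has remained open. The
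corresponding problem for the Euler characteristic was solved by Waldron
\cite{Wa} with the help of the index theorem.

We give a complete answer, and we do not assume that $A$ is unimodular or that
$M$ is orientable. Adding half of a modular form to the differential restores
the duality, as in the work of Habib and Richardson \cite{HR} on Riemannian
foliations. The resulting signature is zero for every non-abelian $\g$. For
$\g=\R^n$ it is zero if $n$ is odd, and for even $n$ it equals $2^n\Sign(Z)$,
where $Z$ is the zero set of a generic section of the isotropy bundle. All
multiples of $2^n$ occur whenever the dimensions allow it
(Theorem~\ref{thm:main} and Corollary~\ref{cor:values}).

The index theorem reduces the matter to the Euler class of the isotropy bundle.
An argument going back to Kostant and Sullivan \cite{KS} shows that this class
vanishes unless $\g$ is nilpotent. The main point is the nilpotent case, where
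the automorphism group may be large and no classification is available. We
treat it by regarding the Pfaffian as a relative invariant of a reflection
group, using ideas of Springer \cite{Sp} and Stanley \cite{St}.

\section{The modular form and the signature}

\subsection{Transitive Lie algebroids}\label{nmb:setting}
Throughout, $M$ is a closed connected manifold of dimension $m$, and $A$ is a
real Lie algebroid over $M$ with surjective anchor $\rho:A\to TM$. The
\emph{isotropy bundle} $L=\ker\rho$ has rank $n>0$, so $A$ has rank $r=m+n$. We
assume that the vector bundle $A$ is oriented. We write $d$ for the
differential on the algebra $\Omega(A)$ of sections of $\bigwedge A^*$.

A splitting $\sigma:TM\to A$ of $\rho$ defines the connection
$\nabla_Xs=[\sigma X,s]$ on $L$. By the Jacobi identity, $\nabla$ acts by
derivations of the fibrewise bracket, and its curvature is
\begin{equation}\label{eq:curv}
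R(X,Y)=\on{ad}\bigl([\sigma X,\sigma Y]-\sigma[X,Y]\bigr),
\end{equation}
where the argument of $\on{ad}$ is a section of $L$. Parallel transport thus
identifies all fibres of $L$ with one Lie algebra $\g$. If $\g$ is abelian,
then $\nabla$ is flat and does not depend on $\sigma$.

\subsection{The modular form}
Choose a positive section $\mu$ of $\bigwedge^rA^*$ and a positive density
$\nu$ on $M$. They define divergences by $d\,i_X\mu=\on{div}_\mu(X)\mu$ for
sections $X$ of $A$, and by $\mathcal L_Y\nu=\on{div}_\nu(Y)\nu$ for vector
fields $Y$. We use the description of the modular class of \cite{ELW} given in
\cite{GMM}: the difference
\[
\phi(X)=\on{div}_\nu(\rho X)-\on{div}_\mu(X)
\]
is a closed 1-form on $A$ which represents that class.

For forms of top degree put $I(f\mu)=\int_Mf\nu$. Every form of degree $r-1$
can be written as $\beta=i_X\mu$, and then
$d\beta+\phi\wedge\beta=\on{div}_\nu(\rho X)\mu$. Hence
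$I(d\beta+\phi\wedge\beta)=0$. It follows that the operator
\[
D\alpha=d\alpha+\tfrac12\,\phi\wedge\alpha,
\]
which has square zero, satisfies
\begin{equation}\label{eq:parts}
I(D\alpha\wedge\beta)+(-1)^{|\alpha|}I(\alpha\wedge D\beta)=0
\quad\text{for }|\alpha|+|\beta|=r-1.
\end{equation}

\subsection{The signature}
The symbol of $D$ at $\xi\in T^*M$ is the exterior product with $\rho^*\xi$.
Since $\rho^*$ is injective, $(\Omega(A),D)$ is an elliptic complex, and its
cohomology $H^*(A,D)$ is finite dimensional. From now on let $r=4l$. By
\eqref{eq:parts}, $I(\alpha\wedge\beta)$ defines a symmetric bilinear form on
$H^{2l}(A,D)$. We denote its signature by $\Sign(A)$.

This number does not depend on the choices. Replace $\mu,\nu$ by
$e^a\mu,e^b\nu$ and put $f=b-a$. Then $\phi$ becomes $\phi+df$, the operator
$D$ becomes $e^{-f/2}De^{f/2}$, and $I(\omega)$ becomes $I(e^f\omega)$. So
multiplication by $e^{f/2}$ identifies the two complexes together with their
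pairings.

In the situation of \cite{Ku} and \cite{KM1}, the manifold $M$ is oriented and
$\bigwedge^nL^*$ has a nowhere vanishing $A$-invariant section. Taking for
$\mu$ the product of $\rho^*\nu$ with this section, we get $\phi=0$. Thus
$\Sign(A)$ is then the signature considered there, up to the convention for the
orientation of $A$.

\section{The signature as an index}

\subsection{The signature operator}\label{nmb:operator}
We follow \cite{KM2}, with $D$ in place of $d$. Choose a metric on $A$, let
$\mu$ be its volume form, and let $*$ be its Hodge operator. For the scalar
product $I(\alpha\wedge*\beta)$, formula \eqref{eq:parts} gives $D^*=-*D*$.

For $\xi\in A^*$ put $c(\xi)=\xi\wedge\cdot-i_\xi$. On complex valued forms
consider the involution
\begin{equation}\label{eq:tau}
\tau=i^{r/2}c(e^1)\cdots c(e^r),
\end{equation}
where $e^1,\dots,e^r$ is an oriented orthonormal frame of $A^*$. In degree $p$
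it equals $i^{p(p-1)+r/2}*$. It anticommutes with $D+D^*$, so its eigenspaces
$\Omega^\pm$ are related by an elliptic operator
\[
B=D+D^*:\Omega^+\to\Omega^-.
\]

Every cohomology class has a unique harmonic representative, and $*$ preserves
harmonic forms. In particular, the pairing on $H^*(A,D)$ is nondegenerate. For
$p\ne2l$ the involution $\tau$ interchanges the harmonic forms of degrees $p$
and $r-p$, so these contribute nothing to the index of $B$. In degree $2l$ we
have $\tau=*$. Therefore, as in \cite[\S6]{AS},
\[
\Sign(A)=\on{ind}B.
\]
The index theorem now shows that $\Sign(A)$ is multiplied by $k$ when $A$ is
lifted to a $k$-fold covering of $M$. It also gives an explicit formula.

\begin{theorem}\label{thm:index}
If $n$ is odd, then $\Sign(A)=0$. If $n$ is even, and if $M$ and $L$ are
oriented so that $A\cong TM\oplus L$ preserves orientations, then
\begin{equation}\label{eq:index}
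\Sign(A)=(-1)^{n/2}\,2^{(m+n)/2}\int_M e(L)
\prod_{j=1}^{n/2}\frac{\sinh x_j}{x_j}
\prod_{k=1}^{m/2}\frac{y_k/2}{\tanh(y_k/2)}.
\end{equation}
Here $e(L)$ is the Euler class, and $\pm x_j$ and $\pm y_k$ are the Chern roots
of $L\otimes\C$ and $TM\otimes\C$.
\end{theorem}

\begin{demo}{Proof}
If $n$ is odd, then so is $m$, and an elliptic differential operator on a
closed manifold of odd dimension has index zero \cite[\S9]{AS}.

Let $m$ and $n$ be even. The orthogonal splitting $A=TM\oplus L$ gives
$\bigwedge A^*=\bigwedge T^*M\otimes\bigwedge L^*$. By \eqref{eq:tau} we have
$\tau=\tau_M\otimes\tau_L$, where the factors are defined by the same formula
for $TM$ and $L$. The symbol of $D+D^*$ is $i\,c(\xi)\otimes1$. Hence $B$ has
the index of the signature operator of $M$ with coefficients in the virtual
bundle $F=\bigwedge^+L^*-\bigwedge^-L^*$ formed by the eigenbundles of
$\tau_L$. This index is (see \cite[Chapter III, \S13]{LM})
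\[
2^{m/2}\int_M\on{ch}(F)\prod_k\frac{y_k/2}{\tanh(y_k/2)}.
\]
By \cite[\S6]{AS}, we have $\on{ch}(F)=\prod_j(e^{-x_j}-e^{x_j})$, where the
signs of the roots are chosen so that $e(L)=\prod_jx_j$. This gives
\eqref{eq:index}. \qed
\end{demo}

\section{The Euler class of the isotropy bundle}

\subsection{The structure group}\label{nmb:group}
In this section $n$ is even and $L$ is oriented. The Lie algebra isomorphisms
from $\g$ to the fibres of $L$ form a principal bundle $P$ with the real
algebraic structure group $G=\on{Aut}(\g)$. By \eqref{eq:curv}, it has a
connection whose curvature takes values in $\on{ad}\g$.

By theorems of Mostow \cite{Mo1}, \cite{Mo2}, we can write $G=S\ltimes U$,
where $U$ is the unipotent radical and $S$ is reductive, and we can choose a
scalar product on $\g$ for which $S$ is stable under transposition. Write
$\mathfrak s=\mathfrak k\oplus\mathfrak p$ for the decomposition of the Lie
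algebra of $S$ into skew and symmetric endomorphisms. The connected subgroup
$K$ with Lie algebra $\mathfrak k$ is maximal compact in the identity component
$G^0$.

The group $G$ has finitely many components, and finite coverings induce
injections in real cohomology. In order to study $e(L)$ we may therefore
assume that $P$ reduces to $G^0$, hence to $K$. Let
\[
w:\C[\mathfrak k]^K\to H^*(M;\C)
\]
be the Chern--Weil homomorphism. Up to a nonzero factor, $e(L)$ is the image
under $w$ of the Pfaffian $\on{Pf}$ of the representation $\g$.

\subsection{Weights}
Let $\mathfrak t$ be a maximal abelian subalgebra of $\mathfrak k$. Its
centralizer in $\mathfrak s$ is a Cartan subalgebra
$\mathfrak t\oplus\mathfrak a$ with $\mathfrak a\subset\mathfrak p$ (see
\cite[Chapter VI]{Kn}). In particular, no root vanishes on $\mathfrak t$. Put
\[
\mathfrak b=i\mathfrak t,\qquad\mathfrak h=\mathfrak b\oplus\mathfrak a.
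\]
The elements of $\mathfrak h$ are Hermitian endomorphisms of $\g\otimes\C$, so
all roots and weights are real on $\mathfrak h$. The trace form is a scalar
product on $\mathfrak h$ for which $\mathfrak b\perp\mathfrak a$. It is
invariant under the Weyl group $W$ of $\mathfrak s\otimes\C$.

The Cartan involution $\theta$ is $+1$ on $\mathfrak b$ and $-1$ on
$\mathfrak a$, and it normalizes $W$. Its centralizer $W^\theta\subset W$
preserves $\mathfrak b$.

We write the weights of $\mathfrak h$ on $\g\otimes\C$ as pairs
$(\lambda,\kappa)\in\mathfrak b^*\oplus\mathfrak a^*$. Complex conjugation
shows that $(-\lambda,\kappa)$ is a weight whenever $(\lambda,\kappa)$ is. The
weights of $\mathfrak b$, counted with multiplicities, can thus be listed as
$\pm\lambda_1,\dots,\pm\lambda_{n/2}$. The restriction of $\on{Pf}$ to
$\mathfrak b$ is a nonzero multiple of
\[
E=\lambda_1\cdots\lambda_{n/2}.
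\]
The next lemma is a case of Springer's theory of regular elements \cite{Sp}. We
include its short proof.

\begin{lemma}\label{lem:springer}
Every $W^\theta$-invariant polynomial on $\mathfrak b$ is the restriction of a
$W$-invariant polynomial on $\mathfrak h$, and $W^\theta$ acts on $\mathfrak b$
as a group generated by reflections.
\end{lemma}

\begin{demo}{Proof}
Choose algebraically independent homogeneous generators $f_j$ of
$\R[\mathfrak h]^W$ with $f_j\circ\theta=\pm f_j$. At a regular point of
$\mathfrak b$ their differentials form a basis of $\mathfrak h^*$ consisting of
eigenvectors of $\theta$, with the same signs. So the plus sign occurs exactly
$q=\dim\mathfrak b$ times, say for $f_1,\dots,f_q$. The other generators vanish
on $\mathfrak b$. Consequently the map
$(f_1,\dots,f_q):\mathfrak b\otimes\C\to\C^q$ is finite and surjective.

If $x$ is regular and $y$ has the same image, then $y=ux$ for some $u\in W$.
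Both points are fixed by $\theta$, so $\theta u\theta x=ux$, and regularity
gives $u\in W^\theta$. Thus $(\mathfrak b\otimes\C)/W^\theta\to\C^q$ is finite
and birational, hence an isomorphism. This is the first assertion. The second
follows from the theorem of Shephard and Todd: a finite linear group whose
invariants form a polynomial ring is generated by reflections. \qed
\end{demo}

\begin{lemma}\label{lem:weights}
Suppose that no $\lambda_j$ is zero. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $E$ is divisible by the restriction of a homogeneous $W$-invariant
polynomial of positive degree.
\item[(b)] The weights $\lambda_1,\dots,\lambda_{n/2}$ are pairwise orthogonal.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
The group $W^\theta$ permutes the weights $\pm\lambda_j$, with their
multiplicities. Hence $uE=\chi(u)E$ for a character
$\chi:W^\theta\to\{\pm1\}$. Let $\mathcal H$ be the set of those hyperplanes
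$H\subset\mathfrak b$ whose reflection $s_H$ belongs to $W^\theta$ and
satisfies $\chi(s_H)=-1$. Let $E_0$ be the product of linear forms defining the
members of $\mathcal H$, one for each member. Since $E$ vanishes on each of
these hyperplanes, $E_0$ divides $E$.

As in \cite{St}, the polynomial $E_0$ also transforms by $\chi$. Indeed, a
reflection $s_H\in W^\theta$ permutes $\mathcal H$. A pair of interchanged
hyperplanes contributes an invariant factor to $E_0$, and so does a stable
hyperplane different from $H$. So $s_HE_0=-E_0$ if $H\in\mathcal H$, and
$s_HE_0=E_0$ otherwise. By Lemma~\ref{lem:springer}, the quotient $E/E_0$ is
therefore $W^\theta$-invariant, and (a) holds unless it is constant.

Suppose that $E/E_0$ is constant. Then the $\lambda_j$ are pairwise
non-proportional, and their kernels belong to $\mathcal H$. Fix
$\lambda=\lambda_j$ and put $H=\ker\lambda$. Exactly two weights of
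$\mathfrak h$ vanish on $H$, and they have the form $(\lambda,\kappa)$ and
$(-\lambda,\kappa)$.

The element $s_H\in W$ fixes $H$ pointwise. It is therefore a product of
reflections in roots which vanish on $H$ \cite[1.12]{Hu}. Since $s_H$ sends
$\lambda$ to $-\lambda$, one of these roots, say $\alpha$, is not orthogonal to
$(\lambda,\kappa)$. After a change of sign we may assume that their scalar
product is positive. Then $(\lambda,\kappa)-\alpha$ is a weight. It vanishes on
$H$, so it equals $(-\lambda,\kappa)$. We conclude that $\alpha=(2\lambda,0)$
is a root.

Now $2\langle\gamma,\alpha\rangle/\langle\alpha,\alpha\rangle$ is an integer
for every weight $\gamma$. This says that
\[
\frac{\langle\lambda_k,\lambda_j\rangle}{\langle\lambda_j,\lambda_j\rangle}
\in\mathbb Z\quad\text{for all }j,k.
\]
For $j\ne k$, multiply this integer by the one obtained by interchanging $j$
and $k$. The product is the squared cosine of the angle between two
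non-proportional vectors. It is less than $1$, hence zero, and we get (b). \qed
\end{demo}

\begin{theorem}\label{thm:euler}
If $\g$ is not abelian, then $e(L)=0$ in $H^n(M;\R)$.
\end{theorem}

\begin{demo}{Proof}
If some $\lambda_j$ is zero, then $\on{Pf}$ vanishes on $\mathfrak t$, hence on
$\mathfrak k$, and $e(L)=0$. This is the argument of \cite{KS}.

Otherwise a generic element of $\mathfrak t$ is an invertible derivation of
$\g$, so $\g$ is nilpotent by Jacobson's theorem \cite{Ja}. Then
$\exp(\on{ad}\g)$ is a connected unipotent normal subgroup of $G$, and it lies
in $U$. Thus the curvature \eqref{eq:curv} is annihilated by the projection
$\pi:\on{Der}(\g)\to\mathfrak s$ along the Lie algebra of $U$.

Let $f$ be a homogeneous invariant polynomial of positive degree on
$\mathfrak s$. Then $f\circ\pi$ is a $G^0$-invariant polynomial which vanishes
on this curvature. Its Chern--Weil class can also be computed from a connection
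on the reduction of $P$ to $K$. Hence
\begin{equation}\label{eq:cw}
w(f|_{\mathfrak k})=0.
\end{equation}

We apply Lemma~\ref{lem:weights}. In case (b), a sum of two of the weights
$\pm\lambda_j$ is never one of them. Since $\mathfrak t$ acts by derivations,
the bracket of $\g$ would then be zero, which is excluded.

So (a) holds. By Chevalley's restriction theorem for $\mathfrak s$, we have
$\on{Pf}|_{\mathfrak t}=f|_{\mathfrak t}\cdot h$ for some polynomial $h$, with
$f$ as in \eqref{eq:cw}. Both $\on{Pf}|_{\mathfrak t}$ and $f|_{\mathfrak t}$
are nonzero and invariant under the Weyl group of $K$. So $h$ is invariant as
well, and it extends to some $\tilde h\in\C[\mathfrak k]^K$. Then
$\on{Pf}=f|_{\mathfrak k}\cdot\tilde h$, and \eqref{eq:cw} gives
$w(\on{Pf})=0$. \qed
\end{demo}

\subsection{Remark}
Theorem~\ref{thm:euler} is false for arbitrary bundles of Lie algebras. Let
$\ell$ be the hyperplane bundle over $\C P^3$, with first Chern class $x$. The
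tensor product makes $\ell\oplus\ell\oplus\ell^{\otimes2}$ a bundle of complex
Heisenberg algebras, and its Euler class is $2x^3\ne0$. In particular, this is
not the isotropy bundle of any transitive Lie algebroid.

\section{The values of the signature}

\subsection{The zero set of a section}
Let $n$ be even, and let $Z\subset M$ be the zero set of a section of $L$ which
is transverse to the zero section. It is a closed manifold of dimension $m-n$,
possibly empty, with normal bundle $L|_Z$. Hence
\[
A|_Z\cong TZ\oplus(L\oplus L)|_Z.
\]
We give $L\oplus L=L\otimes\C$ its complex orientation, and we orient $Z$ by
this isomorphism. No orientation of $M$ is needed. If $m=n$, then $\Sign(Z)$
means the number of points of $Z$ counted with signs.

\begin{theorem}\label{thm:main}
Let $A$ be an oriented transitive Lie algebroid of rank divisible by $4$ over a
closed connected manifold, with isotropy Lie algebra $\g$ of dimension $n>0$.
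If $\g$ is not abelian, or if $n$ is odd, then $\Sign(A)=0$. If $\g$ is abelian
and $n$ is even, then
\[
\Sign(A)=2^n\Sign(Z).
\]
\end{theorem}

\begin{demo}{Proof}
Both $\Sign(A)$ and $\Sign(Z)$ are multiplicative under finite coverings. So we
may assume that $M$ is oriented, and we orient $L$ as in
Theorem~\ref{thm:index}. The first assertion then follows from
Theorems~\ref{thm:index} and~\ref{thm:euler}.

Let $\g$ be abelian and $n$ even. Then $L$ is flat, so its real Pontryagin
classes vanish, and the first product in \eqref{eq:index} equals $1$. Of the
second product only the component of degree $m-n$ contributes. It is
$2^{-(m-n)/2}$ times the corresponding component of Hirzebruch's class
$\mathbf L(TM)$. Therefore
\[
\Sign(A)=(-1)^{n/2}\,2^n\int_Me(L)\,\mathbf L(TM).
\]

Let $Z'$ be the manifold $Z$ oriented by $TM|_Z\cong TZ\oplus L|_Z$. It is
Poincar\'e dual to $e(L)$. The restriction of $\mathbf L(TM)$ to it is
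$\mathbf L(TZ)$, again because the Pontryagin classes of $L$ vanish. By
Hirzebruch's signature theorem the integral is $\Sign(Z')$. Finally, the direct
sum orientation and the complex orientation of $L\oplus L$ differ by
$(-1)^{n(n-1)/2}=(-1)^{n/2}$. Thus $\Sign(Z)=(-1)^{n/2}\Sign(Z')$. \qed
\end{demo}

\begin{corollary}\label{cor:values}
Fix $m$ and a real Lie algebra $\g$ of dimension $n>0$, with $m+n$ divisible by
$4$. The signatures of oriented transitive Lie algebroids with isotropy $\g$
over closed connected $m$-manifolds form the set $2^n\mathbb Z$ if $\g$ is
abelian, $n$ is even and $m\ge n$. All these values are attained by unimodular
Lie algebroids over oriented manifolds. In every other case the signature is
zero.
\end{corollary}

\begin{demo}{Proof}
If $m<n$, then $Z$ is empty. In view of Theorem~\ref{thm:main}, it remains to
construct examples for even $n$ and $m=n+4k$ with $k\ge0$.

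For every integer $j$, a closed oriented surface of genus greater than $|j|$
carries a flat $SL(2,\R)$-bundle with Euler number $j$ \cite{Mi}. Take $n/2$
such surfaces, with Euler numbers $j,1,\dots,1$. Let $M$ be the product of
these surfaces with $(\C P^2)^k$, and let $(L,\nabla)$ be the sum of the
pull-backs of the plane bundles. On $A=TM\oplus L$ define
\[
[(X,s),(Y,t)]=([X,Y],\nabla_Xt-\nabla_Ys).
\]
This is a transitive Lie algebroid with isotropy $\R^n$. It is unimodular,
since $L$ has a parallel volume form. For a suitable section, $Z$ consists of
copies of $(\C P^2)^k$ whose signed number is $(-1)^{n/2}j$. Hence
$\Sign(A)=(-1)^{n/2}2^nj$. \qed
\end{demo}

\subsection{Remark}
For $m=n=2$ the examples above are the classical twisted signatures of surfaces
(see \cite{At}, \cite{Me}, \cite{Lu}), and we claim no novelty for them.
Theorem~\ref{thm:main} says that Euler classes of flat bundles are the only
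source of nonzero signatures. In particular, $\Sign(A)$ does not depend on the
extension class of $A$ in $H^2(M;L)$.

\subsection{Remark}
The real Euler class of a flat bundle is zero if the holonomy group is amenable
\cite{HT} or preserves a lattice \cite{Su}. So $\Sign(A)\ne0$ requires an
abelian isotropy bundle whose holonomy has neither property. This contains the
vanishing theorem of \cite{KM1}, because $H^1(\g)=\g^*$ for abelian $\g$. It
also shows that $\Sign(A)=0$ for every $A$ with $n>0$ over a manifold with
amenable fundamental group.

\medskip\noindent
\textbf{Question.} \textit{For $A$ of rank $4l+1$, is there a similar formula
for the semicharacteristic $\sum_p\dim H^{2p}(A,D)\bmod2$?}

\begin{thebibliography}{99}

\bibitem{At} M.~F.~Atiyah, \emph{The signature of fibre-bundles}, in: Global
Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 73--84.

\bibitem{AS} M.~F.~Atiyah, I.~M.~Singer, \emph{The index of elliptic operators
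III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{ELW} S.~Evens, J.-H.~Lu, A.~Weinstein, \emph{Transverse measures, the
modular class and a cohomology pairing for Lie algebroids}, Quart. J. Math.
\textbf{50} (1999), 417--436.

\bibitem{GMM} J.~Grabowski, G.~Marmo, P.~W.~Michor, \emph{Homology and modular
classes of Lie algebroids}, Ann. Inst. Fourier \textbf{56} (2006), 69--83.

\bibitem{HR} G.~Habib, K.~Richardson, \emph{Modified differentials and basic
cohomology for Riemannian foliations}, J. Geom. Anal. \textbf{23} (2013),
1314--1342.

\bibitem{HT} M.~W.~Hirsch, W.~P.~Thurston, \emph{Foliated bundles, invariant
measures and flat manifolds}, Ann. of Math. \textbf{101} (1975), 369--390.

\bibitem{Hu} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge Univ. Press, 1990.

\bibitem{Ja} N.~Jacobson, \emph{A note on automorphisms and derivations of Lie
algebras}, Proc. Amer. Math. Soc. \textbf{6} (1955), 281--283.

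\bibitem{Kn} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed.,
Birkh\"auser, 2002.

\bibitem{KS} B.~Kostant, D.~Sullivan, \emph{The Euler characteristic of an
affine space form is zero}, Bull. Amer. Math. Soc. \textbf{81} (1975),
937--938.

\bibitem{Ku} J.~Kubarski, \emph{Poincar\'e duality for transitive unimodular
invariantly oriented Lie algebroids}, Topology Appl. \textbf{121} (2002),
333--355.

\bibitem{KM1} J.~Kubarski, A.~S.~Mishchenko, \emph{Lie algebroids: spectral
sequences and signature}, Sb. Math. \textbf{194} (2003), 1079--1103.

\bibitem{KM2} J.~Kubarski, A.~S.~Mishchenko, \emph{Algebraic aspects of the
Hirzebruch signature operator and applications to transitive Lie algebroids},
Russ. J. Math. Phys. \textbf{16} (2009), 413--428.

\bibitem{LM} H.~B.~Lawson, M.-L.~Michelsohn, \emph{Spin geometry}, Princeton
Univ. Press, 1989.

\bibitem{Lu} G.~Lusztig, \emph{Novikov's higher signature and families of
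elliptic operators}, J. Differential Geom. \textbf{7} (1972), 229--256.

\bibitem{Me} W.~Meyer, \emph{Die Signatur von lokalen Koeffizientensystemen und
Faserb\"undeln}, Bonn. Math. Schr. \textbf{53} (1972).

\bibitem{Mi} J.~Milnor, \emph{On the existence of a connection with curvature
zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem{Mo1} G.~D.~Mostow, \emph{Self-adjoint groups}, Ann. of Math.
\textbf{62} (1955), 44--55.

\bibitem{Mo2} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic
groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection
groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{St} R.~P.~Stanley, \emph{Relative invariants of finite groups
generated by pseudoreflections}, J. Algebra \textbf{49} (1977), 134--148.

\bibitem{Su} D.~Sullivan, \emph{La classe d'Euler r\'eelle d'un fibr\'e
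vectoriel \`a groupe structural $SL_n(\mathbb Z)$ est nulle}, C. R. Acad. Sci.
Paris S\'er. A \textbf{281} (1975), 17--18.

\bibitem{Wa} J.~Waldron, \emph{The Euler characteristic of a transitive Lie
algebroid}, arXiv preprint, 2019.

\end{thebibliography}
\end{document}
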